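\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmmain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{qu}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{On the stability of the affine mean curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellipsoids are the only smooth, positively curved convex bodies in $\mathbb{R}^n$ whose $k$-th affine mean curvature is constant. We prove a global stability version of this classical theorem for all $n\geq 2$ and $1\leq k\leq n-1$. The Banach--Mazur distance to the ball exceeds $1$ by at most a dimensional constant times the $L^{n-1}$-deviation of the normalized curvature from a constant. The linear rate is optimal, and no symmetry, a priori curvature bound or initial closeness to an ellipsoid is assumed. For $k=1$ we also bound the Pick invariant pointwise by the squared oscillation of the affine mean curvature, when this oscillation is small. As a consequence, Blaschke's problem on constant affine scalar curvature has a positive answer for bodies with sufficiently pinched affine mean curvature.
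\end{abstract}
\maketitle

\section{Introduction}
Let $\mathcal{F}^n$ be the class of convex bodies in $\mathbb{R}^n$, $n\geq2$, with smooth boundary and positive Gauss curvature. We write $B$ for the unit ball and $V$ for volume. The unit sphere $S^{n-1}$ carries its round metric $g$, connection $\nabla$ and measure $\sigma$. For a smooth function $\psi$ on the sphere, put
\[A[\psi]=\nabla^2\psi+\psi g.\]
If $h_K$ is the support function of $K\in\mathcal{F}^n$, then $A[h_K]$ is positive definite, and $f_K=\det A[h_K]$ is the reciprocal of the Gauss curvature.

Up to sign, Blaschke's affine normal of $\partial K$ is the gradient of the $1$-homogeneous extension of $f_K^{-1/(n+1)}$. The affine shape operator is therefore
\[A[h_K]^{-1}A\big[f_K^{-\frac{1}{n+1}}\big].\]
For $1\leq k\leq n-1$, the \emph{$k$-th affine mean curvature} $L_k$ is the $k$-th elementary symmetric function of its eigenvalues, divided by $\binom{n-1}{k}$. It involves four derivatives of $h_K$. At corresponding boundary points, an affine map with linear part $\ell$ multiplies $L_k$ by $|\det\ell|^{-2k/(n+1)}$.

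The following characterization goes back to Blaschke and S\"uss; see \cite{Bla23,HS67,LSZH15}.

\begin{thmmain}
If $K\in\mathcal{F}^n$ and one of $L_1,\dots,L_{n-1}$ is constant, then $K$ is an ellipsoid.
\end{thmmain}

\begin{qu}\label{main question}
If $L_k$ is nearly constant, must $K$ be near an ellipsoid, and at what rate?
\end{qu}

The Euclidean counterpart has a large literature. It includes Schneider's estimate for convex bodies \cite{Sch90}, the sharp estimate of Ciraolo and Vezzoni under a touching ball condition \cite{CV18}, and the results of Ciraolo and Maggi \cite{CM17} and Julin and Niinikoski \cite{JN23}, which allow bubbling. In affine geometry, B\"or\"oczky \cite{Bor10} proved the stability of the affine isoperimetric inequality. This concerns almost maximizers, whereas Question \ref{main question} for $k=1$ concerns almost critical points. The closest result we know is due to Ivaki \cite{Iva22}. It treats the centro-affine curvature, which is of second order, globally in the plane and in a $C^3$-neighborhood of the ellipsoids for $n\geq3$. For $n\geq3$ we know of no earlier answer to Question \ref{main question}, even a qualitative one.

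We measure closeness by the Banach--Mazur distance $d_{\mathcal{BM}}(K,B)$. This is the least $t\geq1$ such that $K$ contains an ellipsoid $E$ and is contained in a translate of $tE$. Let
\[d\bar V_K=\frac{h_{K-x_K}f_K}{nV(K)}\,d\sigma\]
be the normalized cone-volume measure with respect to the centroid $x_K$. If $k=1$, or if $k\geq2$ and $L_k>0$, define
\[\mathcal{D}_k(K)=\inf_{\lambda>0}\left(\int\big|\lambda^{-1}L_k^{1/k}-1\big|^{n-1}d\bar V_K\right)^{\frac{1}{n-1}}.\]
When $L_k>0$, we also set $\mathcal{R}_k(K)=\max L_k/\min L_k$. Both quantities are affine invariant, and $\mathcal{D}_k\leq\mathcal{R}_k^{1/k}-1$.

Our main theorem answers Question \ref{main question} in every dimension and for every $k$.

\begin{theorem}\label{main}
For each $n\geq2$ there is $\gamma=\gamma(n)$ with the following property. Let $K\in\mathcal{F}^n$ and $1\leq k\leq n-1$, and assume $L_k>0$ if $k\geq2$. Then
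\[d_{\mathcal{BM}}(K,B)\leq1+\gamma\,\mathcal{D}_k(K).\]
In particular, $d_{\mathcal{BM}}(K,B)\leq1+\gamma(\mathcal{R}_k(K)^{1/k}-1)$ whenever $L_k>0$.
\end{theorem}

\begin{remark}
The linear rate cannot be improved. Let $h_K=1+tY$, where $Y\neq0$ is a spherical harmonic of degree four and $t>0$ is small. Then $\mathcal{R}_k(K)=1+O(t)$. Put $d_{\mathcal{BM}}(K,B)=1+\delta$. As $K=-K$, there is an origin-centred ellipsoid $E$ with $E\subseteq K\subseteq(1+\delta)E$, so $h_K^2-h_E^2=O(\delta)$. The quadratic form $h_E^2$ is orthogonal to $Y$, while $\int h_K^2Yd\sigma=2t\int Y^2d\sigma+O(t^2)$. Hence $\delta\geq ct$ for some $c>0$.
\end{remark}

For $k=1$, pointwise pinching controls three derivatives. For $n\geq3$, let $J\geq0$ be the Pick invariant, the normalized squared length of the cubic form.

\begin{theorem}\label{pick}
For each $n\geq3$ there are $\gamma,\delta>0$ with the following property. If $K\in\mathcal{F}^n$ satisfies $L_1>0$ and $\mathcal{R}_1(K)\leq1+\delta$, then some affine image $K'$ of $K$ satisfies
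\[|h_{K'}-1|_{C^3}\leq\gamma(\mathcal{R}_1(K)-1).\]
Moreover,
\[\max J\leq\gamma(\mathcal{R}_1(K)-1)^2\min L_1.\]
\end{theorem}

The normalized scalar curvature of the Blaschke metric is $\chi=J+L_1$; see \cite{LSZH15}. Blaschke asked whether ellipsoids are the only ovaloids with constant $\chi$. Schneider \cite{Sch67} proved this in $\mathbb{R}^3$. In higher dimensions, Kozlowski and Simon \cite{KS85} proved it under the stronger assumption that the metric is Einstein. We obtain the following partial answer.

\begin{corollary}\label{scalar}
For each $n\geq3$ there is $\delta>0$ such that every $K\in\mathcal{F}^n$ with constant $\chi$, $L_1>0$ and $\mathcal{R}_1(K)\leq1+\delta$ is an ellipsoid.
\end{corollary}

To prove Theorem \ref{main}, we split the fourth-order problem into two second-order ones. First we show that a multiple of $f_K^{-1/(n+1)}$ is uniformly close to the support function of a translate of $K$. This says that the centro-affine curvature of that translate is pinched, and from it we then recover the ellipsoid. In both steps a spectral gap gives an integral estimate, and a contact set argument makes it uniform without loss in the rate.

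\section{Background}
Put $m=n-1$. In this section and in Theorems \ref{relative} and \ref{centro}, we fix $K\in\mathcal{F}^n$ with
\begin{equation}\label{position}
rB\subseteq K\subseteq RB.
\end{equation}
The positive constants $C,c,\ve_0$ depend only on $n,r,R$ and may change from line to line. We abbreviate
\[h=h_K,\qquad b=A[h],\qquad f=\det b,\qquad d\mu=f\,d\sigma,\]
and write $b^{ij}$ for the inverse of $b$. The norm of $L^p(\mu)$ is $\|\cdot\|_p$. The total mass of $\mu$ is the surface area of $K$, so it lies between $c$ and $C$.

For smooth $\psi$, the endomorphism $W[\psi]=b^{-1}A[\psi]$ has real eigenvalues. Inequalities between $W[\psi]$ and scalars refer to these eigenvalues. Let $E_j$ be the $j$-th elementary symmetric function of $m$ variables divided by $\binom mj$, with $E_0=1$. Define
\[\Lop\psi=E_1(W[\psi]),\qquad Q(\psi)=-\int\psi\,\Lop\psi\,d\mu.\]
Then $\Lop h=1$, and $\Lop$ annihilates linear functions. Since the cofactor tensor $fb^{ij}$ is divergence free, $\Lop$ is symmetric in $L^2(\mu)$ and
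\begin{align}
mQ(\psi)&=\int\big(b^{ij}\psi_i\psi_j-\psi^2\tr b^{-1}\big)d\mu,\label{form1}\\
mQ(hw)&=\int\big(h^2b^{ij}w_iw_j-mhw^2\big)d\mu.\label{form2}
\end{align}
Every smooth function is a difference of support functions. Thus the symmetry and translation invariance of mixed volumes \cite{Sch14} give the Minkowski formulas: for $0\leq j\leq m-1$,
\begin{equation}\label{minkowski}
\int hE_{j+1}(W[\psi])\,d\mu=\int\psi E_j(W[\psi])\,d\mu,\qquad\int uE_j(W[\psi])\,d\mu(u)=0.
\end{equation}
On G\aa rding's cone, the component of $\{E_k>0\}$ containing the positive cone, Maclaurin's inequalities hold:
\begin{equation}\label{maclaurin}
E_1\geq E_2^{1/2}\geq\dots\geq E_k^{1/k}>0.
\end{equation}

The first lemma is a form of the quantitative Minkowski inequality of Shenfeld and van Handel \cite{SvH22}. We include a proof by Reilly's formula, following Kolesnikov and Milman \cite{KM18}.

\begin{lemma}\label{gap}
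Let $\varphi$ be smooth and $a=\int\varphi\,d\mu/\int h\,d\mu$. There is $v\in\mathbb{R}^n$ such that $\psi(u)=\varphi(u)-ah(u)-v\cdot u$ satisfies
\[\int\psi\,d\mu=0,\qquad\|\psi\|_2^2\leq CQ(\psi).\]
\end{lemma}
\begin{proof}
Regard $\eta=\varphi-ah$ as a function on $\partial K$ via the Gauss map $\nu$. It has mean zero, so there is a harmonic function $U$ on $K$ with $\partial_\nu U=\eta$. Let $\mathrm{II}$ be the second fundamental form and $\nabla^\partial$ the tangential gradient. Reilly's formula \cite{Rei77} and the Cauchy--Schwarz inequality give
\begin{align*}
\int_K|D^2U|^2&=\int_{\partial K}2\nabla^\partial U\cdot\nabla^\partial\eta-\mathrm{II}(\nabla^\partial U,\nabla^\partial U)-\eta^2\tr\mathrm{II}\\
&\leq\int_{\partial K}\mathrm{II}^{-1}(\nabla^\partial\eta,\nabla^\partial\eta)-\eta^2\tr\mathrm{II}=mQ(\eta),
\end{align*}
where the last equality is \eqref{form1}.

If $w$ has mean zero on $K$, the divergence theorem and the Poincar\'e inequality for convex domains yield
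\[r\int_{\partial K}w^2\leq\int_{\partial K}w^2\,x\cdot\nu=\int_K\big(nw^2+2w\,x\cdot Dw\big)\leq C\int_K|Dw|^2.\]
Apply this to the components of $DU-v$, where $v$ is the mean of $DU$ over $K$. Since $\psi=(DU-v)\cdot\nu$ and $Q(\psi)=Q(\eta)$, the inequality follows. Finally, $\int\psi\,d\mu=0$ because $\int u\,d\mu=0$.
\end{proof}

The second lemma is the Aleksandrov--Bakelman--Pucci argument, with $h$ in the role of a paraboloid. Its constants do not depend on the ellipticity of $b$.

\begin{lemma}\label{abp}
Let $\psi$ be smooth and suppose $M=\max(-\psi/h)>0$. Put
\[\Sigma=\{\psi\leq-Mh/2\}\cap\{W[\psi]+2M\geq0\}.\]
\begin{enumerate}
\item We have $M^m\leq C\int_\Sigma\det(W[\psi]+2M)\,d\mu$ and $\mu(\Sigma)\leq C\|\psi\|_1/M$.
\item Let $\beta\geq0$ be a constant and $\omega\geq0$ a function. Suppose that one of the inequalities
\[\det(W[\psi]+2M)^{1/m}\leq\beta M+\omega,\qquad\Lop\psi\leq\beta M+\omega\]
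holds on $\Sigma$. Then $M\leq C_\beta(\|\psi\|_1+\|\omega\|_m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $\psi$ and $h$ homogeneously of degree one, and let $M$ be attained at $u_0$. Take $x$ in the half-ball $\{|x|\leq rM/2,\ x\cdot u_0\geq0\}$, and let
\[t=\max_{u\in S^{n-1}}\frac{x\cdot u-\psi(u)}{h(u)}\]
be attained at $u$. Since $|x\cdot u|\leq Mh/2$ on the sphere, we have $M\leq t\leq3M/2$ and $\psi(u)\leq-Mh(u)/2$. The function $\psi+th-\langle x,\cdot\rangle$ is non-negative and vanishes at $u$. Therefore
\[x=D\psi(u)+tDh(u),\qquad W[\psi](u)+t\geq0,\]
and in particular $u\in\Sigma$.

The map $(u,t)\mapsto D\psi(u)+tDh(u)$ has Jacobian $hf\det(W[\psi]+t)$. At the points just found, this lies between $0$ and $Rf\det(W[\psi]+2M)$. By the area formula,
\[\frac12V(B)\left(\frac{rM}{2}\right)^n\leq\frac{RM}{2}\int_\Sigma\det(W[\psi]+2M)\,d\mu.\]
The bound for $\mu(\Sigma)$ is Markov's inequality. This proves (1).

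On $\Sigma$ we have $\det(W[\psi]+2M)^{1/m}\leq\Lop\psi+2M$. Thus in both cases of (2), part (1) gives
\[M^m\leq C_\beta\big(M^{m-1}\|\psi\|_1+\|\omega\|_m^m\big),\]
and (2) follows.
\end{proof}

\section{Stability of the relative and centro-affine curvatures}

In the first step we disregard the relation between the affine normal and $f$, and work with an arbitrary positive function.

\begin{theorem}\label{relative}
Let $K$ satisfy \eqref{position}, let $\varphi>0$ be smooth, and put $S=W[\varphi]$. Let $1\leq k\leq m$, and assume $E_k(S)>0$ if $k\geq2$. Suppose that $G=E_k(S)^{1/k}$ satisfies
\[\|G-1\|_m\leq\ve\leq\ve_0.\]
Then there is $v\in\mathbb{R}^n$ with $|v|\leq C$ such that $|\varphi-h_{K+v}|\leq C\ve$ on $S^{n-1}$.
\end{theorem}
\begin{proof}
Write $E_j=E_j(S)$. At a minimum point of $\varphi/h$ we have $S\geq\varphi/h>0$. Hence, if $k\geq2$, connectedness shows that $S$ lies in G\aa rding's cone everywhere, and \eqref{maclaurin} holds. In all cases $E_1\geq G$. By H\"older's inequality,
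\begin{equation}\label{powers}
\|G^j-1\|_1\leq C\ve,\qquad1\leq j\leq m.
\end{equation}

\emph{Step 1: the mean curvature.} We claim that
\begin{equation}\label{L1}
\|E_1-1\|_1\leq C\ve.
\end{equation}
This is clear for $k=1$, so let $k\geq2$. Since $\Lop(-\varphi)\leq0$, Lemma \ref{abp}(2) gives $\max\varphi\leq C\|\varphi\|_1$. By \eqref{maclaurin}, \eqref{minkowski} and \eqref{powers},
\[\int\varphi G^{k-1}d\mu\leq\int\varphi E_{k-1}\,d\mu=\int hG^kd\mu\leq\int h\,d\mu+C\ve.\]
The left-hand side is at least $(1-C\ve)\int\varphi\,d\mu$. So for small $\ve_0$,
\[\int hE_1\,d\mu=\int\varphi\,d\mu\leq\int h\,d\mu+C\ve.\]
Thus the non-negative function $E_1-G$ has integral at most $C\ve$, and \eqref{L1} follows.

\emph{Step 2: the upper bound.} Let $\psi=\varphi-ah-v\cdot u$ be given by Lemma \ref{gap}. By \eqref{minkowski} and \eqref{L1}, we have $|a-1|\leq C\ve$. Put
\[N_\pm=\max(\pm\psi/h)\geq0,\qquad N=\max\{N_+,N_-\}.\]
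Since $\Lop\psi=E_1-a$,
\begin{equation}\label{L2}
\|\psi\|_1^2\leq CQ(\psi)=-C\int\psi(E_1-a)\,d\mu\leq C\ve N.
\end{equation}
Moreover, $\Lop(-\psi)\leq|G-1|+C\ve$. Lemma \ref{abp}(2), applied to $-\psi$, yields
\begin{equation}\label{upper}
N_+\leq C\big(\sqrt{\ve N}+\ve\big).
\end{equation}
From $0<\varphi\leq(a+N_+)h+v\cdot u$ we get $|v|\leq C(1+N_+)$. From $-\psi\leq ah+|v|$ we then get $N_-\leq C(1+N_+)$. Together with \eqref{upper}, this gives $N\leq C$. Consequently,
\begin{equation}\label{rough}
|v|\leq C,\qquad N_++\|\psi\|_1\leq C\sqrt\ve.
\end{equation}

It now suffices to prove
\begin{equation}\label{lower}
N_-\leq C\big(\sqrt{\ve N}+\ve\big),
\end{equation}
because \eqref{upper} and \eqref{lower} imply $N\leq C\ve$. For $k=1$ we have $\Lop\psi\leq|G-1|+C\ve$, so \eqref{lower} follows from Lemma \ref{abp}(2) and \eqref{L2}.

From now on let $k\geq2$ and $M=N_->0$. Let $\Sigma$ be the set of Lemma \ref{abp} for $\psi$. Note that $W[\psi]=S-a$.

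\emph{Step 3: $M$ is small.} For $0\leq j\leq k-1$, the formulas \eqref{minkowski} and the positivity of $E_j$ give
\[\int hE_{j+1}\,d\mu=\int(ah+\psi)E_j\,d\mu\leq(a+N_+)\int hE_j\,d\mu.\]
By \eqref{rough} and induction, $\int hE_j\,d\mu\leq\int h\,d\mu+C\sqrt\ve$. Since $E_j\geq G^j$, it follows from \eqref{powers} that
\begin{equation}\label{allj}
\|E_j-1\|_1\leq C\sqrt\ve,\qquad0\leq j\leq k-1.
\end{equation}

As $M\leq C$, there is a constant $c_1\geq1$ such that $0\leq W[\psi]+2M\leq S+c_1$ on $\Sigma$. We claim that on $\Sigma$,
\begin{equation}\label{det}
\det(S+c_1)\leq C\big(E_0+\dots+E_{k-1}+G^m\big).
\end{equation}
Let $\lambda_1\geq\dots\geq\lambda_m\geq-c_1$ be the eigenvalues of $S$, and put $p_i=\lambda_i+c_1$. If $\lambda_k\leq2\binom mkc_1$, then
\[p_1\cdots p_m\leq Cp_1\cdots p_{k-1}\leq CE_{k-1}(S+c_1)\leq C(E_0+\dots+E_{k-1}).\]
Suppose instead that $\lambda_k>2\binom mkc_1$. Each negative product of $k$ eigenvalues has a factor in $[-c_1,0)$, so it is at least $-c_1\lambda_1\cdots\lambda_{k-1}$. Therefore
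\[\tbinom mkG^k\geq\tfrac12\lambda_1\cdots\lambda_k\geq2^{-k-1}p_1\cdots p_k,\]
and $p_1\cdots p_m\leq(p_1\cdots p_k)^{m/k}\leq CG^m$. This proves \eqref{det}.

Lemma \ref{abp}(1), together with \eqref{det}, \eqref{allj}, \eqref{powers} and \eqref{rough}, now gives
\[M^m\leq C\big(\mu(\Sigma)+\sqrt\ve\big)\leq C\sqrt\ve/M.\]
So if $\ve_0$ is small, $\theta:=a-2M$ is positive.

\emph{Step 4: the lower bound.} On $\Sigma$ we have $S=\theta+P$, where $P=W[\psi]+2M\geq0$. Put $d=(\det P)^{1/m}$. Since $E_j(P)\geq d^j$ and $\theta>0$,
\[G^k=\sum_{j=0}^k\binom kj\theta^{k-j}E_j(P)\geq(\theta+d)^k.\]
Hence $d\leq G-\theta\leq2M+|G-1|+C\ve$ on $\Sigma$. Lemma \ref{abp}(2) and \eqref{L2} give \eqref{lower}.
\end{proof}

The second step concerns the centro-affine curvature $(h^{n+1}f)^{-1}$; compare \cite{Iva22}. We use the coordinates of the position vector as test functions, an idea of Ivaki and Milman \cite{IM23}.

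\begin{theorem}\label{centro}
Let $K$ satisfy \eqref{position}. Suppose that $h^{n+1}f=\Lambda(1+\zeta)$, where $\Lambda>0$ is a constant and $|\zeta|\leq\ve\leq\ve_0$. Then there is an origin-centred ellipsoid $E$ with $cB\subseteq E\subseteq CB$ such that
\[|h-h_E|+|f/f_E-1|\leq C\ve\quad\text{on }S^{n-1}.\]
\end{theorem}
\begin{proof}
We have
\begin{equation}\label{Lambda}
nV(K)=\int hf\,d\sigma=\Lambda\int h^{-n}(1+\zeta)\,d\sigma.
\end{equation}
Hence $\Lambda$ and $f$ lie between $c$ and $C$. In particular, $\mu$ and $\sigma$ are comparable.

Let $X=\nabla h+hu$ be the boundary point with outer normal $u$. In an orthonormal frame $e_i$ on the sphere, $\nabla_iX=b_{ij}e_j$. The tensor $\nabla b$ is totally symmetric, so $b^{ij}\nabla^2_{ij}X=\nabla\log f-mu$. Applying $\Lop$ componentwise, we find
\begin{align*}
m\Lop(hX)&=mX+2\nabla h+h(\nabla\log f-mu)\\
&=h\nabla\log(h^{n+1}f)=\Lambda f^{-1}h^{-n}\nabla\zeta.
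\end{align*}
Fix a unit vector $e$ with tangential part $e^\top$, and put $\eta=hX\cdot e$. Since $|\nabla h|\leq R$, for every smooth $w$ we obtain
\begin{equation}\label{weak}
\left|\int hw\,\Lop\eta\,d\mu\right|=\frac\Lambda m\left|\int\zeta\operatorname{div}\big(wh^{1-n}e^\top\big)d\sigma\right|\leq C\ve\int\big(|w|+|\nabla w|\big)d\sigma.
\end{equation}

Write $\eta=a_eh+v_e\cdot u+y$ as in Lemma \ref{gap}. Since $\int\eta\,d\mu=\int h\,\Lop\eta\,d\mu$, the choice $w=1$ in \eqref{weak} gives $|a_e|\leq C\ve$.

Next take $w=y/h$. We have $|\nabla w|^2\leq(\tr b)\,b^{ij}w_iw_j$ and $\int\tr b\,d\sigma=m\int h\,d\sigma\leq C$. Hence, by the Cauchy--Schwarz inequality, \eqref{form2} and Lemma \ref{gap},
\[\left(\int\big(|w|+|\nabla w|\big)d\sigma\right)^2\leq C\int\big(w^2+b^{ij}w_iw_j\big)d\mu\leq CQ(y).\]
As $\int y\,d\mu=0$, we have $Q(y)=-\int y\,\Lop\eta\,d\mu$. So \eqref{weak} gives $Q(y)\leq C\ve Q(y)^{1/2}$, and therefore $\|y\|_2\leq C\ve$.

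Letting $e$ run through an orthonormal basis, we find a matrix $T$ with $\|hX-Tu\|_2\leq C\ve$. Since $X\cdot u=h$, the quadratic form $q(u)=u\cdot Tu$ satisfies
\[\|h^2-q\|_2\leq C\ve.\]
Thus $q$ has bounded coefficients, and $h^2-q$ has Lipschitz constant at most $C$. It follows that $|h^2-q|\leq C\ve^{1/n}$. For small $\ve_0$, the function $\sqrt q$ is therefore the support function of an ellipsoid $E$ with $cB\subseteq E\subseteq CB$, and
\begin{equation}\label{integral}
\int|h-h_E|\,d\sigma\leq C\ve,\qquad\rho:=\max|h-h_E|\leq C\ve^{1/n}.
\end{equation}

It remains to show that $\rho\leq C\ve$. By Minkowski's first inequality,
\[V(K)^{1-\frac1n}V(E)^{\frac1n}\leq\frac1n\int h_E\,d\mu\leq V(K)+C\ve.\]
The same holds with $K$ and $E$ interchanged, so $|V(K)-V(E)|\leq C\ve$. The function $h_E^{n+1}f_E$ is a constant $\Lambda_E$. Comparing \eqref{Lambda} with the same identity for $E$ and using \eqref{integral}, we get $|\Lambda/\Lambda_E-1|\leq C\ve$. Consequently,
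\begin{equation}\label{ratio}
|f/f_E-1|+|f_E/f-1|\leq C(\ve+\rho).
\end{equation}

Suppose that $\rho=\max(h_E-h)>0$, and put $\psi=h-h_E$. Then $M=\max(-\psi/h)\geq\rho/R$. By the arithmetic-geometric mean inequality and \eqref{ratio},
\[\Lop\psi\leq1-(f_E/f)^{1/m}\leq CM+C\ve.\]
Lemma \ref{abp}(2) and \eqref{integral} give $M\leq C\ve$. If instead $\rho=\max(h-h_E)$, we argue in the same way with the roles of $K$ and $E$ exchanged. Thus $\rho\leq C\ve$, and \eqref{ratio} completes the proof.
\end{proof}

We now deduce the results of the introduction. All constants below depend only on $n$.

\begin{proof}[Proof of Theorem \ref{main}]
By John's theorem and affine invariance, we may assume $B\subseteq K\subseteq nB$. In particular $d_{\mathcal{BM}}(K,B)\leq n$, so it suffices to treat small $\mathcal{D}_k(K)$.

The distance from the centroid to a supporting hyperplane is at least $1/(n+1)$ times the corresponding width. Hence $\bar V_K\geq c\mu$. Given a small $\ve>\mathcal{D}_k(K)$, we can therefore choose $\lambda>0$ such that
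\[\varphi=\lambda^{-1}f^{-\frac1{n+1}}\]
satisfies $\|E_k(W[\varphi])^{1/k}-1\|_m\leq C\ve$. Theorem \ref{relative} gives $|v|\leq C$ with
\begin{equation}\label{close}
|\varphi-h_{K+v}|\leq C\ve.
\end{equation}

We check that the origin lies well inside $K+v$. By H\"older's inequality, $\Omega:=\int f^{n/(n+1)}d\sigma\leq C$. On the other hand, \eqref{close} gives
\[\Omega=\lambda\int\varphi\,d\mu\geq\lambda\big(nV(K)-C\ve\big).\]
So $\lambda\leq C$, and $\int\varphi^{-n}d\sigma=\lambda^n\Omega\leq C$. The function $p=h_{K+v}+C\ve\geq\varphi$ is positive and has Lipschitz constant at most $C$. If $s=\min p\leq1$, integration over a cap of radius $s$ about a minimum point gives
\[cs^{m-n}\leq\int p^{-n}d\sigma\leq C.\]
Since $m-n=-1$, we get $\min p\geq c$. Thus $cB\subseteq K+v\subseteq CB$ for small $\ve$.

By \eqref{close},
\[h_{K+v}^{n+1}f=\lambda^{-(n+1)}\left(\frac{h_{K+v}}{\varphi}\right)^{n+1}=\lambda^{-(n+1)}\big(1+O(\ve)\big).\]
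Theorem \ref{centro}, applied to $K+v$, gives an ellipsoid $E$ with
\[(1-C\ve)E\subseteq K+v\subseteq(1+C\ve)E.\]
Letting $\ve\downarrow\mathcal{D}_k(K)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pick}]
Put $\ve=\mathcal{R}_1(K)-1$. If $\ve=0$, then $K$ is an ellipsoid and the claims hold, so assume $\ve>0$. Apply the previous proof, and map the ellipsoid $E$ linearly onto $B$. The ranges of $h_K/h_E$ and $f_K/f_E$ do not change under linear maps. We may thus assume
\[|h-1|+|f-1|\leq C\ve.\]
Let $\varphi=f^{-1/(n+1)}$. From $\int hL_1\,d\mu=\int\varphi\,d\mu$ and the pinching, we get $|L_1-1|\leq C\ve$.

We first obtain a uniform $C^{2,\alpha}$ bound, by the method of Trudinger and Wang \cite{TW05}. Restrict the $1$-homogeneous extensions of $h$ and $\varphi$ to a tangent hyperplane of the sphere, identified with $\mathbb{R}^m$, and call the restrictions $\bar h$ and $\bar\varphi$. Then
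\[\det D^2\bar h=\bar\varphi^{-(n+1)},\qquad U^{ij}\bar\varphi_{ij}=mL_1\det D^2\bar h,\]
where $U$ is the cofactor matrix of $D^2\bar h$. We use three interior estimates on balls of fixed radii.
\begin{enumerate}
\item The determinant lies between two positive constants, and $\bar h$ is uniformly close to $\sqrt{1+|y|^2}$. So Caffarelli's localization theorem \cite{Caf90a} gives a uniform modulus of strict convexity for $\bar h$.
\item Under these conditions, a bounded solution of $U^{ij}w_{ij}=\omega$ with $\omega$ bounded has a uniform interior $C^\alpha$ bound for some $\alpha\in(0,1)$. This is the estimate of Caffarelli and Guti\'errez \cite{CG97}; see \cite[Sec.~4]{TW05} for the inhomogeneous equation. We apply it to $\bar\varphi$.
\item A strictly convex function with positive $C^\alpha$ Hessian determinant has an interior $C^{2,\alpha}$ bound, depending on these data and on the modulus of convexity \cite{Caf90b}.
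\end{enumerate}
It follows that $|h|_{C^{2,\alpha}}\leq C$ and $cg\leq b\leq Cg$.

Now $\Lop$ is uniformly elliptic with H\"older coefficients. We have $\Lop(\varphi-h)=L_1-1$ and $|\varphi-h|\leq C\ve$. The $W^{2,p}$ estimate with $p$ large gives
\[|\varphi-h|_{C^{1,\alpha}}\leq C\ve.\]
Hence $f$ is bounded in $C^{1,\alpha}$, and by Schauder theory $h$ is bounded in $C^{3,\alpha}$. Write
\[f-1=a^{ij}A[h-1]_{ij},\qquad a=\int_0^1\operatorname{cof}\big(g+t(b-g)\big)\,dt.\]
This is a uniformly elliptic linear equation for $h-1$, with coefficients bounded in $C^{1,\alpha}$. Therefore
\[|h-1|_{C^{3,\alpha}}\leq C\big(|f-1|_{C^{1,\alpha}}+|h-1|_{C^0}\big)\leq C\big(\ve+|h-1|_{C^{1,\alpha}}\big).\]
Interpolation gives $|h-1|_{C^{3,\alpha}}\leq C\ve$.

The Blaschke metric is $b/\varphi$, and the cubic form is a constant multiple of the $b$-trace-free part of $\nabla b/\varphi$. So $J\leq C|\nabla b|^2\leq C\ve^2$, while $\min L_1\geq1/2$. Since $\max J/\min L_1$ is affine invariant, the proof is complete.
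\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
Put $\ve=\mathcal{R}_1(K)-1$. As $J+L_1$ is constant and $J\geq0$, Theorem \ref{pick} gives
\[\ve\min L_1=\max L_1-\min L_1\leq\max J\leq\gamma\ve^2\min L_1.\]
If $\delta<1/\gamma$, this forces $\ve=0$. By Theorem \ref{main}, $K$ is an ellipsoid.
\end{proof}

Corollary \ref{scalar} does not settle Blaschke's problem, since constancy of $\chi$ directly bounds $L_1$ only from above.

\begin{qu}
Can the assumptions on $L_1$ be removed from Corollary \ref{scalar} when $n\geq4$?
\end{qu}

\end{document}
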